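\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide,enumitem,url,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{{\bm h}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\iQ}{\tfrac{iQ}{2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

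\allowdisplaybreaks

\title[Coefficients of Virasoro conformal blocks]{Asymptotics and a Rademacher-type exact formula for Virasoro conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth of the coefficients of Zamolodchikov's $q$-series for four-point Virasoro blocks with $c>25$. For generic dimensions outside a strip of bounded width, this proves the growth laws conjectured by Kusuki and Takayanagi and by Kusuki, with two corrections. We also obtain a convergent Rademacher-type series. We use the Circle Method, with Kloosterman sums whose multipliers are iterated integrals of the fusion kernel.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A {\it Virasoro conformal block} is the contribution of one highest weight representation to a correlation function of a two-dimensional conformal field theory \cite{BPZ}. The four-point block depends on a central charge $c=1+6Q^2$, external dimensions $\h=(h_1,h_2,h_3,h_4)$, and an internal dimension $h_P=\frac{Q^2}{4}+P^2$. We always assume $c>25$, so that $Q=b+b^{-1}$ with $0<b<1$, and we set
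\[
\Lambda:=b\N_0+b^{-1}\N_0,\qquad \CN:=\pm\tfrac i2(Q+\Lambda).
\]
For $P\notin\CN$, the Verma module of highest weight $h_P$ has a non-degenerate Shapovalov form. Let $\chi_0$ be its normalized highest weight vector, and define $\chi_n=\chi_n(h_1,h_2)$ at level $n$ by $L_j\chi_n=(h_P+n-j+jh_2-h_1)\chi_{n-j}$ for $1\le j\le n$. The block is
\begin{equation}\label{E:block}
\CF_\h(P;z):=z^{h_P-h_1-h_2}\sum_{n\ge0}\left\langle\chi_n(h_4,h_3),\chi_n(h_1,h_2)\right\rangle z^n.
\end{equation}
In practice it is computed from a $q$-series of Zamolodchikov \cite{Za}. With $q:=e^{\pi i\tau}$ and $z=\vartheta_2(\tau)^4/\vartheta_3(\tau)^4$, its coefficients $a(n)=a_\h(n;P)$ are defined by
\[
\CF_\h(P;z)=(16q)^{P^2}\frac{z^{\frac{Q^2}{4}-h_1-h_2}(1-z)^{\frac{Q^2}{4}-h_2-h_3}}{\vartheta_3(\tau)^{2k}}\sum_{n\ge0}a(n)q^n,\qquad k:=2\sum_{j=1}^4h_j-\frac{c-1}{4}.
\]

A basic problem is to find the size of $a(n)$, which governs the blocks at late Lorentzian times. It was studied numerically by Chen, Hussong, Kaplan, and Li \cite{CHKL}. On numerical evidence, Kusuki and Takayanagi \cite{KT} (for vacuum blocks) and Kusuki \cite{Ku1} (in general) conjectured the following for large $c$. If $\h$ is $(h_A,h_A,h_B,h_B)$ or $(h_A,h_B,h_B,h_A)$, with $n$ even in the first case, then
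\begin{equation}\label{E:conj}
|a(n)|\sim\text{const}\cdot n^\alpha e^{A\sqrt n}\qquad(n\to\infty),
\end{equation}
with $A$ and $\alpha$ independent of $P$. They predicted $A=0$ and $\alpha=k-\frac52$ if both $h_A$ and $h_B$ exceed about $\frac{c}{32}$, and $A>0$ and $\alpha=\frac k2-\frac34$ below this threshold.

Kusuki \cite{Ku2} gave a semiclassical argument in favor of \eqref{E:conj}. He \cite{Ku3} and Collier, Gobeil, Maxfield, and Perlmutter \cite{CGMP} then read off the behavior of the block as $z\to1$ from the poles of the fusion kernel of Ponsot and Teschner \cite{PT}. This explains the threshold, but it concerns only the limit $q\to1$, whereas individual coefficients depend on the whole circle $|q|=1$. The rigorous work \cite{BGKRX,GRSS,GKRV} treats convergence, analytic continuation, and crossing. To our knowledge no asymptotic formula for $a(n)$ has been proved, apart from explicitly solvable blocks.

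To state our results, suppose that all $h_j>0$ and write $h_j=\frac{Q^2}{4}-\lambda_j^2$ with $\lambda_j\in[0,\frac Q2)\cup i(0,\infty)$. The three {\it channels} $s,t,u$ are the pairings $12|34$, $23|14$, $13|24$. Put
\[
\w_s:=\max\{\re(\lambda_1+\lambda_2),\re(\lambda_3+\lambda_4)\}-\tfrac Q2,
\]
define $\w_t$ and $\w_u$ in the same way, and from now on let
\[
A:=\pi\max\{\w_s,2\w_t,2\w_u\}.
\]
We call $\h$ {\it regular} if none of the numbers $2(\lambda_j+\lambda_l)$, $j\ne l$, and $\pm\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4$ lies in $Q+\Lambda$. This excludes $A=0$ and is automatic if $A<0$. All error terms below are locally uniform in $P\in\C\setminus\CN$.

\begin{theorem}\label{T:light}
Let $\h$ be regular with $A>0$. Put $\alpha:=\frac k2-\frac14$ if, for some channel attaining the maximum in $A$, the two sums $\lambda_j+\lambda_l$ are equal. Put $\alpha:=\frac k2-\frac34$ otherwise. Then
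\[
a(n)=\left(C(n;P)+O\left(n^{-\frac12}\right)\right)n^\alpha e^{A\sqrt n},
\]
where $C(n;P)$ depends on $n$ only modulo $4$. For $P$ outside a discrete set, $C(\,\cdot\,;P)$ is not identically zero.
\end{theorem}

For $A<0$ all roots of unity contribute to the main term. Let $\CR_m$ be the set of fractions in $[0,2)$ with exact denominator $m$. The phases $\e_r$ and the functions $\gamma_r(P)$ are defined in Subsection \ref{SS:def}.

\begin{theorem}\label{T:heavy}
Let $A<0$ and $k>5$. Then, for $\e>0$,
\[
a(n)=\frac{\pi^{k-\frac52}}{\Gamma\left(k-\frac32\right)}\mathfrak S(n)\,n^{k-\frac52}+O\left(n^{k-\frac72}+n^{\frac k2+\e}\right),
\]
with the absolutely convergent singular series
\[
\mathfrak S(n):=\frac12\sum_{m\ge1}\frac{1}{m^{k-3}}\sum_{r\in\CR_m}\e_r\gamma_r(P)e^{-\pi ir\left(n+P^2\right)}.
\]
For $P$ outside a countable set, $\mathfrak S$ is not periodic, and in particular not zero.
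\end{theorem}

Theorem \ref{T:light} comes from a full expansion, which becomes exact after division by a power of $\Delta(\tau)=q^2\prod_{n\ge1}(1-q^{2n})^{24}$. For $M\in\N_0$, let $a^{[M]}(n)=a_\h^{[M]}(n;P)$ be the coefficient of $q^n$ in $\Delta^{-M}\sum a(n)q^n$, and put $\kappa:=k-12M$. With $I_{1-\kappa}$ the usual Bessel function and $r\in\CR_m$, define
\begin{align*}
\CI_m(x)&:=\frac{2\pi}{m}\left(\frac{x}{n+P^2}\right)^{\frac{1-\kappa}{2}}I_{1-\kappa}\left(\frac{2\pi}{m}\sqrt{(n+P^2)x}\right),\\
T_r(n)&:=\sum_{-2M\le j<0}\int_{-\sqrt{|j|}}^{\sqrt{|j|}}\CA_r(n,j;w)\,\CI_m\left(-j-w^2\right)dw\\
&\qquad-4\pi i\sum_{\w\in\Omega_r}\ \sum_{-2M\le j<\w^2}\Res_{w=i\w}\CA_r(n,j;w)\,\CI_m\left(-j-w^2\right).
\end{align*}
The finite sets $\Omega_r$ and the summands $\CA_r$ of our Kloosterman sums are also given in Subsection \ref{SS:def}.

\begin{theorem}\label{T:exact}
Let $\h$ be regular.
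\begin{enumerate}
\item For $M=0$ there is a constant $B_0=B_0(c,\h)$ such that
\[
a(n)=\sum_{m\le\sqrt n}\ \sum_{r\in\CR_m}T_r(n)+O\left(n^{B_0}\right).
\]
\item If $M$ is large in terms of $c$ and $\h$, then for all $n\in\N$
\[
a^{[M]}(n)=\sum_{m\ge1}\ \sum_{r\in\CR_m}T_r(n).
\]
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode\newline
(1) For the two families in \eqref{E:conj}, we have $A<0$ exactly if $h_A,h_B>\frac{c-1}{32}$. Suppose instead that $h_B<\min\{h_A,\frac{c-1}{32}\}$. For $(h_A,h_B,h_B,h_A)$ we get $A=2\pi(2\lambda_B-\frac Q2)$ and $\alpha=\frac k2-\frac34$, which is \cite[(1.6)]{Ku1}. For $(h_A,h_A,h_B,h_B)$ we get $A=2\pi(\lambda_A+\lambda_B-\frac Q2)$ if $h_A<\frac{c-1}{32}$, as in \cite[(3.5)]{Ku1}. If $h_A>\frac{c-1}{32}$, then $A=\pi(2\lambda_B-\frac Q2)$, and the main term comes from $q=\pm i$.\\
(2) The conjecture needs two corrections. In the polynomial range, the constant has to be replaced by a singular series. For $(h_A,h_A,h_B,h_B)$ with $h_A,h_B<\frac{c-1}{32}$ and generic $P$, the exponent $\alpha$ is larger by $\frac12$ than predicted. This is caused by the double poles noted in \cite{CGMP}.\\
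(3) We do not treat $c\le25$, irregular $\h$, or $k\le5$ when $A<0$. For \eqref{E:conj}, the last restriction removes only the strip $\frac{c-1}{16}<h_A+h_B\le\frac{c+19}{16}$. If $h_1=h_2$ and $h_3=h_4$, the maximum principle extends both asymptotic formulas to the vacuum $P=\frac{iQ}{2}$, but we make no non-vanishing claim there.
\end{remarks}

Section \ref{S:pre} contains estimates for the fusion kernel and the transformation law of the $q$-series. In Section \ref{S:K} we construct and bound the Kloosterman sums. The three theorems are proved by the Circle Method in Section \ref{S:CM}.

\section{Preliminaries}\label{S:pre}

The letter $C$ denotes constants that may change from line to line. For $L>0$, let
\[
\Sigma_L:=\left\{u\in\C:|\im u|\le L+\tfrac1{10}|\re u|\right\}.
\]

\subsection{The fusion kernel}

Let $g(x):=\Gamma_b(\frac Q2-ix)$, where $\Gamma_b$ is the double gamma function, and let $s(x):=g(x)/g(-x)$. The function $g$ has no zeros, and its poles are $-i(\frac Q2+\Lambda)$. A sign $\pm$ in an argument of $g$ or $s$ means the product over all choices of signs. We use the standard estimates
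\begin{align}
\log g(x)&=\tfrac12x^2\log(-ix)-\tfrac34x^2+O(\log|x|)\qquad(x\to\infty\text{ in }\Sigma_L),\label{E:g}\\
s(x)&\ll\exp\left(\pi|\re x|\im x+C|\im x|\right).\label{E:s}
\end{align}
The second holds at a fixed distance from the half-line $-i[\frac Q2,\infty)$. It follows from the asymptotics in horizontal strips and $s(x+\frac{ib}{2})=2\cosh(\pi bx)s(x-\frac{ib}{2})$.

In this section $\h\in\C^4$ is arbitrary, and $P_j:=i\lambda_j$. Define
\[
J_\h(P,w):=\int\frac{s(x\pm P_3)\,s(x-P-w\pm P_1)}{s(x+\iQ-P\pm P_4)\,s(x+\iQ-w\pm P_2)}\,dx,
\]
where the contour runs from $-\infty$ to $\infty$, above the poles of the numerator and below the zeros of the denominator. The quotient
\[
E_\h(P,w):=\frac{J_\h(P,w)}{g(P\pm P_3\pm P_4)\,g(-P\pm P_1\pm P_2)\,g(w\pm P_2\pm P_3)\,g(-w\pm P_1\pm P_4)}
\]
is entire in all six variables, since its denominator accounts for all pinches of the contour (see \cite{Ru}). We set
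\begin{align*}
K_\h(P,w)&:=\frac{16^{w^2-P^2}}{2}\,\frac{g(\iQ\pm2P)}{g(-\iQ\pm2w)}\,g(\pm w\pm P_2\pm P_3)\,g(\pm w\pm P_1\pm P_4)\,E_\h(P,w),\\
\mu_\h(P)&:=16^{2P^2}\,\frac{g(\pm P\pm P_1\pm P_2)\,g(\pm P\pm P_3\pm P_4)}{g(\iQ\pm2P)\,g(-\iQ\pm2P)}.
\end{align*}

Then $2\cdot16^{P^2-w^2}K_\h$ is the Ponsot--Teschner kernel, in a form close to that of \cite{TV}. Indeed, \cite[(4.1)]{Rou} expresses that kernel through $\mathcal B(\bm u;\bm v):=\int\prod_{j=1}^4\frac{s(x+u_j)}{s(x+iQ/2+v_j)}dx$ at
\[
\bm u=(P_3,-P_3,P_2+P_4+P_1,P_2+P_4-P_1),\qquad\bm v=(P_4+P,P_2+w,P_4-P,P_2-w).
\]
Our formula results from the identity (see \cite{BRS} and \cite[proof of Proposition 4.1]{Rou})
\[
\mathcal B(\bm u;\bm v)=\mathcal B(\bm u+\bm\sigma;\bm v-\bm\sigma)\prod_{j,l\le2}s(u_j-v_l)\prod_{j,l\ge3}s(u_j-v_l),\qquad\bm\sigma:=\tfrac{v_1+v_2-u_1-u_2}{2}(1,1,-1,-1).
\]
The original formula is visibly even in $P$ and $w$, and ours is visibly even in each $P_j$.

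Write $\h^S:=(h_3,h_2,h_1,h_4)$ and $\h^T:=(h_1,h_2,h_4,h_3)$. Translating $x$ by $P+w$ and using evenness, we see that $E_\h(P,w)=E_{\h^S}(w,P)=E_{(h_3,h_4,h_1,h_2)}(P,w)$. Hence
\begin{equation}\label{E:sym}
\mu_\h(P)K_\h(P,w)=\mu_{\h^S}(w)K_{\h^S}(w,P).
\end{equation}
We call the poles of $g(w\pm P_2\pm P_3)g(w\pm P_1\pm P_4)$ the {\it lower poles} of $K_\h$, and their negatives the {\it upper poles}. A point $\h\in\C^4$ is {\it regular} if these two sets are disjoint for every permutation of $\h$. For positive $h_j$ this is the earlier definition. The irregular points form an analytic hypersurface.

\begin{lemma}\label{L:kernel}\leavevmode
\begin{enumerate}
\item At $w=P_2+P_3-\frac{iQ}{2}$, the reciprocal of $E_\h(P,w)$ equals
\begin{multline*}
\Gamma_b(Q)\,\Gamma_b(Q-2\lambda_2)\,\Gamma_b(Q-2\lambda_3)\,\Gamma_b(2\lambda_2+2\lambda_3)\\
\times g(-w\pm P_1\pm P_4)\,g(\pm P\pm P_1+P_2)\,g(\pm P+P_3\pm P_4).
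\end{multline*}
\item Let $\h$ lie in a compact set. For $P,w\in\Sigma_L$, with $P$ at a fixed distance from $\CN$ and $w$ at a fixed distance from the upper and lower poles,
\[
K_\h(P,w)\ll\exp\left(2\pi|\im(Pw)|+C|P|+C|w|\right).
\]
Moreover $\log|\mu_\h(P)|=O(|P|)$ as $P\to\infty$ in $\Sigma_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For generic parameters the contour is pinched only between $x=P_3-\frac{iQ}{2}$ and $x=w-P_2$. So the polar part of $J_\h$ is $-2\pi i$ times the residue at the first point. As $s$ has residue $\frac{i}{2\pi}$ at $-\frac{iQ}{2}$, this is, to leading order,
\[
s(w-P_2-P_3)\,s(2P_2-\iQ)\,s(2P_3-\iQ)\,s(-P-P_2\pm P_1)\,s(P-P_3\pm P_4).
\]
Now insert $s(x)=g(x)/g(-x)$.

(2) The claim on $\mu_\h$ and the bound $K_\h/J_\h\ll e^{C|P|+C|w|}$ follow from \eqref{E:g}. By evenness we may take $\re P,\re w\ge0$, and by the maximum principle we may keep $P$ away from the values at which the contour is pinched. Bounded shifts of the arguments in \eqref{E:s} only change $C$ below. So we may compute as if $|\im u|\le\frac1{10}\re u$ for $u\in\{P,w\}$.

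Let the contour run horizontally from $-\infty$ to $0$, down with slope $-1$, up with slope $1$ to $P+w$, and horizontally to $\infty$. After a change inside discs of bounded radius around $0$ and $P+w$, it separates the poles correctly and keeps a fixed distance from them. On the left ray, \eqref{E:s} bounds the integrand by
\[
\exp\left(-2\pi\im(Pw)-2\pi Q|x|+C|P|+C|w|\right).
\]
On the descending segment we have $x=(1-i)t$ with $0\le t\le\frac{11}{20}\re(P+w)$. There the exponent given by \eqref{E:s} is, up to $O(1+|P|+|w|)$,
\[
-2\pi\im(Pw)-4\pi\bigg(t^2-\sum_{u\in\{P,w\}}\max\{t-\re u,0\}\,(t+\im u)\bigg).
\]
Each term of the sum is at most $t^2$. If both are non-zero, their sum is at most $\frac{11}{10}t(2t-\re(P+w))\le\frac15t^2$. So the bracket is non-negative. The right half of the contour is treated symmetrically, with $+2\pi\im(Pw)$.
\end{proof}

\subsection{The fusion transformation}

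Let
\[
Z_\h(P;\tau):=\sum_{n\ge0}a_\h(n;P)\,q^{n+P^2}.
\]
By definition, $a_\h(n;P)$ is a rational function of $P^2$ and a polynomial of degree at most $n$ in each $h_j$. The braiding relation for $z\mapsto\frac{z}{z-1}$ (see \cite[Section 3.3]{Rou}) gives $a_{\h^T}(n;P)=(-1)^na_\h(n;P)$, that is,
\begin{equation}\label{E:T}
Z_\h(P;\tau+1)=e^{\pi iP^2}Z_{\h^T}(P;\tau).
\end{equation}
The behavior under $z\mapsto1-z$ was found by Ponsot and Teschner \cite{PT,Te}. Ghosal, Remy, Sun, and Sun prove it in the preprint \cite{GRSS} for $c>25$ and a range of external dimensions. This is the analytic input from conformal field theory on which all our results rest. We need it only on one small cube.

\begin{theorem}[\cite{GRSS}]\label{T:PT}
There is an interval $\mathcal U\subset(\frac{3Q^2}{16},\infty)$ of positive length with the following property. For $\h\in\mathcal U^4$ and $P\in\R$, the series in \eqref{E:block} converges for $|z|<1$, and for $0<z<1$ we have the absolutely convergent representation
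\[
\CF_\h(P;z)=\int_\R16^{P^2-w^2}K_\h(P,w)\,\CF_{\h^S}(w;1-z)\,dw.
\]
\end{theorem}

We shrink $\mathcal U$ so that it is compact and does not contain $\frac{Q^2}{4}$.

\subsection{Modularity for all external dimensions}

For regular $\h$, let $\CC$ be a contour that agrees with $\R$ outside a compact set, avoids $\CN$, and passes above the lower poles and below the upper poles of the kernel being integrated.

\begin{proposition}\label{P:mod}
Let $\h\in\C^4$ and $y>0$. For $P$ in a horizontal strip and at a fixed distance from $\CN$,
\begin{equation}\label{E:B}
a_\h(n;P)\ll e^{\pi y\left(n+|P|^2\right)}.
\end{equation}
If $\h$ is regular, then for $\im\tau>0$ and $P\notin\CN$
\begin{equation}\label{E:S}
Z_\h(P;\tau)=(-i\tau)^{-k}\int_\CC K_\h(P,w)\,Z_{\h^S}\left(w;-\tfrac1\tau\right)dw.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: a self-improving statement.} Let $0<y_0\le\frac12$. Suppose that the following hold for all permutations of a regular $\h$.
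\begin{enumerate}[label=\rm{(\alph*)}]
\item For real $P$, the series $Z_\h$ converges for $\im\tau>y_0$.
\item The right-hand side of \eqref{E:S} is holomorphic for $\im(-\frac1\tau)>y_0$ and $P\notin\CN$. It is $O(e^{C|P|})$ for $P$ as in \eqref{E:B}, locally uniformly in $\tau$.
\item Equation \eqref{E:S} holds for real $P$ and $\tau\in i\R$ near $i$.
\end{enumerate}
We claim that the proposition holds for $\h$. The rectangle $|\re\tau|<0.55$, $0.8y_0<\im\tau<0.7$ lies in the disc $\im(-\frac1\tau)>y_0$. Thus \eqref{E:S} and \eqref{E:T} continue $Z_\h$ to $\im\tau>0.8y_0$, and for $0.8y_0<y<0.7$
\begin{equation}\label{E:cauchy}
a_\h(n;P)=\frac12\int_{-\frac12+iy}^{\frac12+iy}\left(Z_\h(P;\tau)+(-1)^nZ_{\h^T}(P;\tau)\right)e^{-\pi i\tau\left(n+P^2\right)}d\tau.
\end{equation}
With the right-hand side of \eqref{E:S} inserted, \eqref{E:cauchy} extends to complex $P$ and gives \eqref{E:B} for all $y>0.8y_0$. By Lemma \ref{L:kernel} (2), this gives (a) and (b) with $0.8y_0$ in place of $y_0$, and iterating proves the claim. The argument is locally uniform in $\h$ if the hypotheses are.

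{\it Step 2: the cube.} Let $\h\in\mathcal U^4$. Here $\CC=\R$, and (c) is Theorem \ref{T:PT}. We check (a) and (b) with $y_0=\frac12$.

First consider $\h'=(h_1,h_2,h_2,h_1)$. For real $w$ the Shapovalov form is positive definite, so $Z_{\h'}(w;iy)$, defined through \eqref{E:block}, is positive for all $y>0$. Fix $y$ and write $K=K_{\h'^S}$. By Baire's theorem, $\int_\R|K(P,w)|Z_{\h'}(w;iy)dw$ is bounded for $P$ in some interval $\mathcal V$. The function $K(P,w)/(w^2g(\frac{iQ}{2}\pm2P))$ is entire in $P$ and is $O(e^{C|w|})$ on discs. At one fixed value of $P$ its modulus is $\gg e^{-C|w|}$, by Lemma \ref{L:kernel} (1), the symmetry of $E$, and \eqref{E:g}. The two-constants theorem, applied to its primitive in $P$, now gives $\int_{\mathcal V}|K(P,w)|dP\gg w^2e^{-C|w|}$. Therefore
\begin{equation}\label{E:L1}
\int_\R w^2e^{-C|w|}Z_{\h'}(w;iy)\,dw<\infty.
\end{equation}

Next we use the radial coordinate $z=4\varrho/(1+\varrho)^2$ of \cite{HR}, for which $\im\tau>\frac12$ implies $|\varrho|<1$. Let $\psi_n$ be the component of $e^{-L_{-1}}\sum_j2^j\chi_j$ at level $n$. Commuting $e^{-L_1}$ past $e^{-\varrho L_{-1}}$ and using the formula for $L_1\chi_n$, we obtain
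\[
z^{h_1+h_2}\CF_\h(P;z)=\left(\frac{1+\varrho}{1-\varrho}\right)^{h_2-h_1+h_3-h_4}(4\varrho)^{h_P}\sum_{n\ge0}\left\langle\psi_n(h_4,h_3),\psi_n(h_1,h_2)\right\rangle\varrho^n.
\]
For $\h'$ and $\h''=(h_4,h_3,h_3,h_4)$ the coefficients are non-negative, so the series converges for $|\varrho|<1$ by Pringsheim's theorem. The Cauchy--Schwarz inequality gives (a) for $\h$. It also shows that, for $\tau$ in a compact set on which $|\varrho|\le\varrho_1<\varrho(iy)$,
\[
Z_\h(w;\tau)\ll\left(\varrho_1/\varrho(iy)\right)^{w^2}\left(Z_{\h'}(w;iy)+Z_{\h''}(w;iy)\right).
\]
The kernel has a double zero at $w=0$, so (b) follows from \eqref{E:L1} and Lemma \ref{L:kernel} (2).

Equation \eqref{E:cauchy} also shows that $a_\h(n;P)/g(\frac{iQ}{2}\pm2P)$ is entire in $P$ for $\h\in\mathcal U^4$, and hence for all $\h$. Since
\[
g(\iQ\pm2w)/g(-\iQ\pm2w)=4\sinh(2\pi bw)\sinh(2\pi w/b),
\]
the integrand of \eqref{E:S} has only upper and lower poles. So it does not matter on which side $\CC$ passes the other points of $\CN$.

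{\it Step 3: continuation in $\h$.} For $R\ge1$, let $\mathcal E_R$ be the closed Bernstein ellipse with parameter $R$ around $\mathcal U=\mathcal E_1$. Suppose that \eqref{E:B} holds for all $y>0$ at each point of $\mathcal E_R^4$. Leja's polynomial lemma \cite{Le} says that a family of polynomials $p$ which is pointwise bounded on a continuum is uniformly $O_\e(e^{\e\deg p})$ there. Applied to each $h_j$ in turn, it makes \eqref{E:B} uniform on $\mathcal E_R^4$. By Bernstein's inequality, \eqref{E:B} then holds for $y>\frac12$ uniformly on $\mathcal E_{R'}^4$, where $R':=e^{\pi/8}R$.

This gives (a) and (b) with $y_0=\frac12$ at the regular interior points of $\mathcal E_{R'}^4$. These form a connected set containing $\mathcal U^4$, so (c) follows by analytic continuation. By Step 1, the proposition holds at these points, locally uniformly, and the maximum principle extends \eqref{E:B} across the irregular hypersurface. Repeating this exhausts $\C^4$.
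\end{proof}

\section{Kloosterman sums}\label{S:K}

From now on $\h$ is regular with positive entries, and $P$ lies in a compact subset of $\C\setminus\CN$.

\subsection{Definitions}\label{SS:def}

Since $\re\lambda_j<\frac Q2$, the lower poles of $K_\h$ in the closed upper half-plane are the points $i\w$ with $\w$ in
\[
\Omega(\h):=\left\{\w>0:\lambda_2+\lambda_3-\tfrac Q2-\w\in\Lambda\ \text{ or }\ \lambda_1+\lambda_4-\tfrac Q2-\w\in\Lambda\right\}\subset\left(0,\tfrac Q2\right).
\]
For even integrands we thus have
\begin{equation}\label{E:contour}
\int_\CC=\int_\R-\,4\pi i\sum_{\w\in\Omega(\h)}\Res_{w=i\w}.
\end{equation}
Let $d$ bound the orders of these poles for all permutations of $\h$. Fix $0<\theta<\frac1{100}$ and $0<\eta<\frac b2$ such that none of the kernels has a pole with $|\im w|\le\eta+|\re w|\tan\theta$.

Let $r\in\CR_m$ have the continued fraction $[f_1;f_2,\dots,f_\ell]$, with $f_\ell\ge2$ if $\ell\ge2$, and put $e_\nu:=(-1)^{\nu-1}f_\nu$. The relations $\tau_{\nu-1}=e_\nu-\frac{1}{\tau_\nu}$ define a map $\tau_\ell\mapsto\tau_0$ in $\mathrm{SL}_2(\Z)$ that sends $\infty$ to $r$. Let $r'\in[-1,1]$ be the preimage of $\infty$. For $\re t>0$ we then have
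\begin{equation}\label{E:param}
\tau_0=r+\frac{it}{m^2},\qquad\tau_\ell=r'+\frac it,\qquad\prod_{\nu=1}^\ell(-i\tau_\nu)^k=\e_r\left(\frac mt\right)^k.
\end{equation}
Here $\e_r:=1$ for odd $\ell$ and $\e_r:=e^{\frac{\pi ik}{2}}$ for even $\ell$, as one sees by letting $t\to0$.

Starting from $\h_0:=\h$, let $\h_\nu$ arise from $\h_{\nu-1}$ by applying $T^{e_\nu}$ and then $S$. Write $K_\nu:=K_{\h_\nu^S}$, $\h_r:=\h_\ell$, and $\Omega_r:=\Omega(\h_r^S)$. The maps $S$ and $T$ permute the channels as they permute $\mathbb P^1(\mathbb F_2)$. Hence $\Omega_r$ belongs to the channel $s$ if $m$ is even, to $t$ if $mr$ is even, and to $u$ otherwise. If it is not empty, its largest element is $\w_s$, $\w_t$, or $\w_u$, respectively.

The multiplier is a composition of $\ell$ kernels, which we make convergent by rotating the contours alternately up and down. Let $\CL_\nu:=e^{(-1)^{\nu-1}i\theta}\R$, and let $\CC_\nu$ be as in \eqref{E:contour} with $\R$ replaced by $\CL_\nu$. Define
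\begin{equation}\label{E:rec}
F_\ell:=K_\ell,\qquad F_{\nu-1}(v,w):=\int_{\CC_\nu}K_{\nu-1}(v,u)\,e^{\pi ie_\nu u^2}F_\nu(u,w)\,du\qquad(2\le\nu\le\ell),
\end{equation}
and set
\[
\mathcal K_r(P,w):=e^{\pi ie_1P^2}F_1(P,w),\qquad\gamma_r(P):=\lim_{w\to0}w^{-2}\mathcal K_r(P,w).
\]
Our Kloosterman sums are the sums over $r\in\CR_m$ of
\begin{equation}\label{E:A}
\CA_r(n,j;w):=\frac{\e_r}{2}\,\mathcal K_r(P,w)\,a^{[M]}_{\h_r}(j;w)\,e^{-\pi ir\left(n+P^2\right)+\pi ir'\left(j+w^2\right)}.
\end{equation}

\subsection{A polynomial bound}

Let $W$ be the union of the strip $|\im w|\le\eta$ and small fixed circles around the points $i\w$, $\w\in\Omega_r$.

\begin{lemma}\label{L:poly}
There is a constant $B=B(c,\h)$ such that, for $w\in W$ and $v\in\Sigma_L$ at a fixed distance from $\CN$,
\[
F_\nu(v,w)\ll m^B\exp\left(C|v|^2+\tfrac1{10}|w|^2\right).
\]
If $\nu<\ell$ and $v\in\CL_\nu$, then $C|v|^2$ may be replaced by $C|v|$. In particular,
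\begin{equation}\label{E:Abound}
\CA_r(n,j;w)\ll m^Be^{\frac14\left(j+|w|^2\right)}\qquad(w\in W).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma:=\pi\sin2\theta$. For $\nu\ge2$ and $u\in\CL_\nu$ we have $|e^{\pi ie_\nu u^2}|\le e^{-\sigma|u|^2}$. Lemma \ref{L:kernel} (2) gives the case $\nu=\ell$. Since $2\pi|uw|\sin\theta\le\frac\sigma2|u|^2+\pi|w|^2\tan\theta$, it also gives
\begin{equation}\label{E:last}
F_\ell(u,w)\ll\exp\left(\tfrac\sigma2|u|^2+C|u|+\tfrac1{10}|w|^2\right)\qquad(u\in\CL_\ell).
\end{equation}

We now descend through \eqref{E:rec}. If $v\in\CL_{\nu-1}$ and $u\in\CL_\nu$, then $uv$ is real, so $K_{\nu-1}(v,u)\ll e^{C|u|+C|v|}$. For general $v\in\Sigma_L$, the Gaussian integral gives a factor $e^{C|v|^2}$ instead. The residues involve fewer than $d$ derivatives of $F_\nu$ at the points $i\w$, which are bounded by Cauchy's estimate. They also involve derivatives of $e^{\pi ie_\nu u^2}$, which are $O(f_\nu^d)$ because $(i\w)^2$ is real. So each step multiplies the implied constant by at most $Cf_\nu^d$, and one fixed $L$ suffices for all but the last step. Since $\prod_{\nu\ge2}f_\nu\le m$ and $\ell\ll\log(2m)$, the bounds for $F_\nu$ follow. Combining them with \eqref{E:B} gives \eqref{E:Abound}.
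\end{proof}

\begin{lemma}\label{L:trans}
For $r\in\CR_m$ and $\re\frac1t\ge\frac12$,
\[
Z_\h\left(P;r+\frac{it}{m^2}\right)=\e_r\left(\frac mt\right)^k\int_\CC\mathcal K_r(P,w)\,Z_{\h_r}\left(w;r'+\frac it\right)dw.
\]
\end{lemma}

\begin{proof}
We show by descending induction that, for $u\notin\CN$,
\begin{equation}\label{E:ind}
Z_{\h_{\nu-1}}(u;\tau_{\nu-1})=e^{\pi ie_\nu u^2}\prod_{l=\nu}^\ell(-i\tau_l)^k\int_\CC F_\nu(u,w)Z_{\h_r}(w;\tau_\ell)\,dw.
\end{equation}
For $\nu=\ell$ this is \eqref{E:T} and \eqref{E:S}. Assume it for some $\nu\ge2$. By \eqref{E:B}, we have $Z_{\h_r}(w;\tau_\ell)\ll e^{-w^2}$ on $\R$. So Lemma \ref{L:poly} and \eqref{E:last} show that the function \eqref{E:ind} of $u$ has order at most two between $\R$ and $\CL_\nu$, and Gaussian decay on $\CL_\nu$. It has Gaussian decay on $\R$ by \eqref{E:B}, and hence in between by the Phragm\'en--Lindel\"of principle. Now apply \eqref{E:T} and \eqref{E:S} to $Z_{\h_{\nu-2}}(\,\cdot\,;\tau_{\nu-2})$, move $\CC$ to $\CC_\nu$, and interchange the absolutely convergent integrals. This gives \eqref{E:ind} for $\nu-1$. By \eqref{E:param}, the case $\nu=1$ is the lemma.
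\end{proof}

\subsection{The case $A<0$}

Here all $\Omega_r$ are empty and $\mu_\h>0$ on $\R\setminus\{0\}$. This lets us replace $B$ by $\e$.

\begin{lemma}\label{L:eps}
Let $A<0$ and $\e>0$. Then there is a $\rho>0$ such that $\mathcal K_r(P,w)\ll m^\e e^{|w|^2/10}$ for $|\im w|\le\rho$.
\end{lemma}

\begin{proof}
As there are no residues, the proof of Lemma \ref{L:poly} gives $C^\ell$ in place of $m^B$. So we may assume that $\ell\ge3$. Write $\mu:=\mu_{\h_1}$ and $\mu':=\mu_{\h_r}$.

By \eqref{E:S}, applying the kernels $K_\h$ and $K_{\h^S}$ in succession fixes every $Z_{\h^S}(\,\cdot\,;\tau)$. Also $\overline{Z(w;\tau)}=Z(w;-\overline\tau)$ for real $w$. Thus, by \eqref{E:sym}, $K_\h$ maps the span of these functions in $L^2(\mu_{\h^S})$ isometrically into $L^2(\mu_\h)$. Multiplication by $e^{\pi iu^2}$ is also an isometry. By \eqref{E:ind}, the kernel $F_2$ therefore maps the span of the $Z_{\h_r}(\,\cdot\,;\tau)$, $\im\tau\ge\frac12$, in $L^2(\mu')$ isometrically into $L^2(\mu)$.

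Let $\varphi$ be even, bounded, and compactly supported, and put $f(w):=\int_\R\varphi(u)F_2(u,w)\mu(u)du$. By the Riesz representation theorem, there is an even $f^*$ with $\|f^*\|_{\mu'}\le\|\varphi\|_\mu$ and
\[
\int_\R\left(f-\mu'f^*\right)(w)\,Z_{\h_r}(w;iy)\,dw=0\qquad(y\ge1).
\]
This is a Laplace transform in the variable $j+w^2$, so its density vanishes. On $[0,1)$ only the term $j=0$ contributes, and $a(0)=1$. Thus $f=\mu'f^*$ for $w^2<1$, and then inductively for all $w$. It follows that
\[
G(u,w):=\int_0^u\int_0^w\mu(u_1)F_2(u_1,w_1)\,dw_1\,du_1\ll e^{C|u|+C|w|}\qquad(u,w\in\R).
\]

For $|\im u|,|\im w|\le\eta$, Lemma \ref{L:poly} gives $G\ll m^Be^{C|u|^2+C|w|^2}$. We apply the two-constants theorem in each variable, on half-discs of radius $\eta$, and then Cauchy's estimate. Next we divide by $\mu$, using the maximum principle near $u=0$. For every $\e_1>0$ this yields a $\rho>0$ such that
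\[
F_2(u,w)\ll m^{\e_1}e^{\e_1\left(u^2+|w|^2\right)}\qquad(u\in\R,\ |\im w|\le\rho).
\]

Choose $0<\beta<1$ with $B\beta\le\frac\e2$, and then $\e_1<\min\{\frac\e2,\frac1{10},\frac\pi2\sin2\beta\theta\}$. Up to a factor $e^{|w|^2/10}$, the function $F_2(u,w)e^{-2\e_1u^2}$ is $O(m^{\e_1})$ on $\R$ and $O(m^B)$ on $\CL_2$. By the Phragm\'en--Lindel\"of principle it is $O(m^\e)$ on $e^{-i\beta\theta}\R$. Moving the contour in the definition of $F_1$ to this line proves the lemma.
\end{proof}

\subsection{Non-vanishing}

\begin{lemma}\label{L:inj}
Let $r=\frac1m$ with $m\ge2$. If a Laurent coefficient of $K_2(u,\cdot)$ at some point is not identically zero in $u$, then the same coefficient of $\mathcal K_r(P,\cdot)$ is not identically zero in $P$.
\end{lemma}

\begin{proof}
Let $\varphi(u)$ be the first coefficient, so that $\varphi(u)\ll e^{C|u|}$ as $u\to\infty$ in $\Sigma_L$. With $\psi(u):=e^{-\pi imu^2}\varphi(u)$, the second one is $\int_{\CC_2}K_\h(P,u)\psi(u)du$. Suppose that it vanishes identically. Integrate it over $\CC$ against $\mu_\h(P)Z_\h(P;-\frac1\tau)$, with $\tau$ near $i$. The last factor is $O(e^{-2P^2})$, so the double integral converges absolutely. Then \eqref{E:sym} and \eqref{E:S} give
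\[
\int_{\CC_2}\mu_{\h^S}(u)\,\psi(u)\,Z_{\h^S}(u;\tau)\,du=0.
\]
As in Lemma \ref{L:trans} we may move $\CC_2$ back to $\CC$, after which the identity extends to all $\tau$. Let $\tau=iy$ with $y\to\infty$. The residues contribute polynomials in $y$ times $e^{\pi(\w^2-j)y}$. The integral over $\R$ has an asymptotic expansion in odd powers of $y^{-1/2}$, whose coefficients are non-zero multiples of the Taylor coefficients of the even function $\mu_{\h^S}\psi$ at $0$. These terms cannot cancel, so $\psi=0$, a contradiction.
\end{proof}

\section{The Circle Method}\label{S:CM}

We use the Farey dissection of order $N$ of a segment of length $2$ at height $N^{-2}$. On the arc around $r\in\CR_m$ we have $t=m^2(N^{-2}-i\phi)$ with $-\phi_r'\le\phi\le\phi_r''$, where $\frac{1}{2mN}\le\phi_r',\phi_r''\le\frac{1}{mN}$. Consequently
\begin{equation}\label{E:arc}
\re\frac1t\ge\frac12,\qquad\frac{N}{\sqrt2}\le\frac{m}{|t|}=N\left(\re\frac1t\right)^{\frac12}\le N^2.
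\end{equation}
Since $\Delta(\tau_0)=(\frac mt)^{12}\Delta(\tau_\ell)$, Cauchy's formula and Lemma \ref{L:trans} give
\begin{equation}\label{E:farey}
a^{[M]}(n)=\sum_{m\le N}\sum_{r\in\CR_m}\int_{-\phi_r'}^{\phi_r''}\left(\frac mt\right)^\kappa e^{\frac{\pi(n+P^2)t}{m^2}}\sum_{j\ge-2M}\int_\CC\CA_r(n,j;w)\,e^{-\frac{\pi(j+w^2)}{t}}dw\,d\phi.
\end{equation}
We always take $N\ge\lfloor\sqrt n\rfloor$, so the first exponential is bounded.

\subsection{Proof of Theorem \ref{T:exact}}

Write the inner integral as in \eqref{E:contour}. Its {\it principal part} consists of the ranges of $w$ and the residues with $j+w^2<0$. This way of truncating an integral is taken from the treatment of Mordell integrals in \cite{BB,BMah,BMan}. By \eqref{E:Abound} and \eqref{E:arc}, the other terms of the sum over $j$ add up to $O(m^B|t|^{-d})$. So they contribute
\[
\ll N^B\max\left(m/|t|\right)^{\kappa+d}
\]
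to \eqref{E:farey}, with the maximum taken over all arcs. This is always $N^{O(1)}$, and it is $O(N^{B+\kappa+d})$ if $\kappa+d<0$.

In the principal part put $x:=-j-w^2>0$ and $v:=\frac1t$. The integral over $\phi$ becomes
\begin{equation}\label{E:hankel}
-im^{\kappa-2}\int v^{\kappa-2}\exp\left(\pi xv+\frac{\pi(n+P^2)}{m^2v}\right)dv.
\end{equation}
The residues also involve its derivatives in $x$ of order less than $d$. At both endpoints we have $\re v\le4$ and $|\im v|\ge\frac{N}{4m}$. We join them to $-\infty$ by horizontal rays. This turns \eqref{E:hankel} into Hankel's integral for $\CI_m(x)$, and the principal part into $T_r(n)$.

On the rays $\re\frac1v\ll\frac{m^2}{N^2}$ and $|\frac1v|\ll\frac mN$, so the exponential is $O(e^{\pi x\re v})$. If $M=0$, then $x$ takes finitely many positive values and the rays contribute $N^{O(1)}$. Choosing $N=\lfloor\sqrt n\rfloor$ proves (1). If $\kappa+d<0$, then the rays contribute
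\[
\ll\sum_{m\le N}m^{B+\kappa-1}\left(\frac Nm\right)^{\kappa+d-1}\ll N^{B+\kappa+d}.
\]
For $12M>k+B+d$ both errors tend to zero as $N\to\infty$, which proves (2).\qed

\subsection{Proof of Theorem \ref{T:light}}

In Theorem \ref{T:exact} (1), the term indexed by $(r,\w,j)$ is $O(n^Ce^{\frac{2\pi}{m}\sqrt{(\w^2-j)n}})$. Discarding $O(e^{A'\sqrt n})$ for some $A'<A$, we keep only $j=0$ and the largest $\w$ in the channels that attain $A$. The corresponding fractions are $r=0$ for $t$, $r=1$ for $u$, and $r=\frac12,\frac32$ for $s$.

We determine the pole of $K_\h$ at $i\w_t$ when $\w_t>0$; the other channels follow by permuting $\h$. By the symmetry of $E$, we may assume that $\w_t=\lambda_2+\lambda_3-\frac Q2$. Then $0<\lambda_2,\lambda_3<\frac Q2$, so Lemma \ref{L:kernel} (1) and regularity show that $E_\h(P,i\w_t)$ is not identically zero. Regularity also shows that $g(-\frac{iQ}{2}\pm2i\w_t)$ is finite. Of the remaining factors, $g(w-P_2-P_3)$ has a simple pole at $i\w_t$, and $g(w-P_1-P_4)$ has one exactly if $\lambda_1+\lambda_4=\lambda_2+\lambda_3$. All others are finite. So the pole is double if the two sums are equal and simple otherwise. By Lemma \ref{L:inj}, the pole of $\mathcal K_{1/2}$ at $i\w_s$ also has its expected order, for $P$ outside a discrete set.

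As $n\to\infty$, the function $\CI_m(\w^2)$ is a non-zero constant times $n^{\frac k2-\frac34}e^{\frac{2\pi\w}{m}\sqrt n}(1+O(n^{-1/2}))$. The same holds for $\CI_m'(\w^2)$ with an extra factor $\sqrt n$. This gives the asymptotic formula, with $C(n;P)$ a linear combination of the functions $e^{-\pi irn}$, $r\in\{0,\frac12,1,\frac32\}$. These are linearly independent, and at least one coefficient is a non-zero meromorphic function of $P$.\qed

\subsection{Proof of Theorem \ref{T:heavy}}

Take $M=0$ and $N=\lfloor\sqrt n\rfloor$ in \eqref{E:farey}. Now $\CC=\R$, and by Lemma \ref{L:eps} the bound \eqref{E:Abound} holds with $B=\e$ for $|\im w|\le\rho$. The terms with $j\ge1$ add up to $O(m^\e e^{-\pi\re\frac1t})$. By \eqref{E:arc} they contribute $O(N^{k+\e})$.

For $j=0$, the function $\CA_r(n,0;w)$ is even and equals $\alpha_rw^2+O(w^4)$ near $0$, where
\[
\alpha_r:=\tfrac12\e_r\gamma_r(P)e^{-\pi ir\left(n+P^2\right)}\ll m^\e.
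\]
Subtract the terms of degree two and four and integrate the remainder by parts three times. This gives
\[
\int_\R\CA_r(n,0;w)e^{-\frac{\pi w^2}{t}}dw=\frac{\alpha_r}{2\pi}t^{\frac32}+O\left(m^\e|t|^{\frac52}\right).
\]
Replacing $e^{\pi P^2t/m^2}$ by $1$ causes an error of the same size. These errors contribute
\[
\ll\sum_{m\le N}m^{k-1+\e}\left(\frac{m^2}{N^2}\right)^{\frac72-k}\ll N^{2k-7}+N^{k+2\e}.
\]
In the main term we extend the integration to all $\phi\in\R$, at a cost of
\[
\ll\sum_{m\le N}m^{k-1+\e}\left(\frac mN\right)^{\frac52-k}\ll N^{k+\e}.
\]
The contribution of $r$ is then
\[
\frac{\alpha_rm^{k-2}}{2\pi i}\int_{\re t=\frac{m^2}{N^2}}t^{\frac32-k}e^{\frac{\pi nt}{m^2}}dt=\frac{(\pi n)^{k-\frac52}}{\Gamma\left(k-\frac32\right)}\,\frac{\alpha_r}{m^{k-3}}.
\]
Since $k>5$, the sum over all $r$ converges absolutely, and the terms with $m>N$ contribute $O(N^{k+\e})$. This proves the asymptotic formula.

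It remains to show that $\mathfrak S$ is not periodic. We first check that $E_\h(\,\cdot\,,0)\not\equiv0$. If $\lambda_1+\lambda_2\ne0$, then $E_\h(P_1+P_2-\frac{iQ}{2},0)\ne0$ by Lemma \ref{L:kernel} (1) for $\h^S$, because $A<0$ makes all factors there finite. The case $\lambda_3+\lambda_4\ne0$ is symmetric. Otherwise all $\lambda_j$ vanish, and for real $P$
\[
J_\h(P,0)=\int_\R\left|s\left(x-\tfrac{iQ}{4}\right)s\left(x-P-\tfrac{iQ}{4}\right)\right|^4dx>0.
\]
The same applies to all permutations of $\h$. By Lemma \ref{L:inj}, no $\gamma_{1/m}$ with $m\ge2$ vanishes identically. So for $P$ outside a countable set, the absolutely convergent trigonometric series $\mathfrak S$ has infinitely many non-zero coefficients, and it cannot be periodic.\qed

\end{document}
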